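\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bH}{{\mathbf H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\title[Shimura varieties at a real place]{The zeta function of a Shimura variety at a real place, via Adams--Johnson parameters}
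\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the archimedean local factors of the zeta function of a Shimura variety, in each degree and for arbitrary level and coefficients. At a real place this requires the action of complex conjugation on the classes of Hodge type $(a,a)$. We compute this action for every cohomological unitary representation, tempered or not, and identify it with the action given by the Adams--Johnson parameter on the minuscule representation of the $L$-group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent According to Langlands \cite{L}, the zeta function of a Shimura variety should be built from automorphic $L$-functions, and the comparison should hold at every place of the reflex field. At a finite place one follows Langlands and Kottwitz. One represents the trace of Frobenius by a test function, and then expresses the traces of this function through Langlands parameters. Haines and Rapoport \cite{HR} carried this out for $\Gamma_1(p)$-level in the Drinfeld case, and Scholze and Shin \cite{SS} treated compact unitary Shimura varieties of arbitrary level at split primes. The general expectation is that the test function comes from the stable Bernstein center \cite{H}.

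This article is about the infinite places. Let $Sh$ be a Shimura variety of dimension $d$, attached to a datum $(G,X)$ and a neat level $K_f$. Let $v$ be the place of the reflex field $E$ given by $E\subset\mC$, and let $W_v$ be the Weil group of $E_v$. Fix an irreducible algebraic representation $\xi$ of $G_\mC$. We write $\bH^i$ for the $L^2$-cohomology of $Sh(\mC)$ with coefficients in $\xi$; this is ordinary cohomology if $Sh$ is proper. Serre's local factor $L_v(s,\bH^i)$ is the $L$-factor of a representation of $W_v$ on $\bH^i$, cf.\ \cite{Se}, \cite{D}. If $v$ is complex, this representation is given by the Hodge decomposition. If $v$ is real, it also involves the involution $F_\infty$ induced by complex conjugation. The sign of $F_\infty$ on a class of type $(a,a)$ decides between $\Gamma_\mR(s-a)$ and $\Gamma_\mR(s-a+1)$.

The Bernstein center cannot see this sign. For $\GL_2(\mR)$, the trivial representation and the discrete series of weight $2$ are constituents of a single principal series. Their parameters have traces $2$ and $0$ at the element $j\in W_\mR$ lifting complex conjugation. We therefore work with one representation at a time. There is a decomposition
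\begin{equation}\label{matsushima}
\bH^i=\bigoplus_{\pi_f\otimes\pi} m(\pi_f\otimes\pi)\ \pi_f^{K_f}\otimes H^i(\pi)
\end{equation}
over the discrete spectrum. Here $\pi$ is a representation of $G(\mR)$, the space $H^i(\pi)$ is the relative Lie algebra cohomology of $\pi\otimes\xi$, and $W_v$ acts on each $H^i(\pi)$, cf.\ section \ref{weil_sec}.

Every $\pi$ which contributes is a module $A_\fq(\lambda)$, and has an Adams--Johnson parameter $\psi:W_\mR\times\SL_2(\mC)\to{}^LG$. Let $\varphi_\psi$ be the associated Langlands parameter. Let $(r,V)$ be the representation of $\widehat G\rtimes W_v$ with extreme weight $-\mu$, where $\mu$ is the Shimura cocharacter. In section \ref{proof_sec} we attach to $\pi$ explicit sums of weight spaces $V^i_\pi\subset V$. Our main result is the following.

\begin{thm}\label{main}
Suppose that $H^\bullet(\pi)\neq0$. For every $i$, the subspace $V^i_\pi$ is stable under $r\circ\varphi_\psi$, and there is an isomorphism of representations of $W_v$,
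$$
H^i(\pi)\ \cong\ V^i_\pi\otimes|\cdot|^{-d/2}.
$$
As $i$ varies and $\pi$ runs through the Adams--Johnson packet $\Pi_\psi$, the spaces $V^i_\pi$ have direct sum $V$. Hence
$$
\bigoplus_{\pi\in\Pi_\psi}H^\bullet(\pi)\ \cong\ (r\circ\varphi_\psi|_{W_v})\otimes|\cdot|^{-d/2}.
$$
\end{thm}

Together with (\ref{matsushima}), this determines the local factor.

\begin{cor}\label{zeta}
For every $i$,
$$
L_v(s,\bH^i)=\prod_{\pi_f\otimes\pi}L\Big(s-\frac d2,\ V^i_\pi\Big)^{m(\pi_f\otimes\pi)\dim\pi_f^{K_f}}.
$$
The same identity holds for the $\epsilon$-factors, and for each $\pi_f$-isotypical component separately.
\end{cor}

Every other archimedean place of $E$ is the distinguished place of a conjugate Shimura datum (\cite{M}, Ch.~II), so all of them are covered. No hypothesis is made on the type of $G$; in particular $E_7$ is allowed. The proof also shows that Hecke eigenspaces are odd, in the following sense.

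\begin{cor}\label{odd}
Let $v$ be real and $d>0$. Then $F_\infty$ has trace zero on every $\pi_f$-isotypical component of $\bigoplus_i\bH^i$. If the highest weight of $\xi$ is regular, this holds in each degree.
\end{cor}

Let us say what was known. The problem, and the comparison for discrete series, go back to Langlands \cite{L}. Arthur (\cite{A}, \S9) and Kottwitz (\cite{K}, \S9) matched the Hodge and Lefschetz structures with $r\circ\psi$. This gives the restriction of Theorem \ref{main} to $\mC^\times$, and so settles the complex places; we include that computation because we need its normalizations. For the trivial representation the theorem is a statement about the compact dual, for which we refer to Gross \cite{G}. Lefschetz numbers of involutions on arithmetic quotients were studied by Rohlfs and Speh \cite{RS}, and the vanishing argument behind Corollary \ref{odd} is of a kind familiar there. Such Lefschetz numbers do not determine the local factor, which depends on the trace in each degree.

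What appears to be new is the case of a real place and a general non-tempered $\pi$. There the identity rests on the agreement of two signs. One comes from the shift of Hodge types under cohomological induction. The other comes from the action of a Tits representative on a minuscule representation (Proposition \ref{sign}).

The scope of the result is limited. It complements the work at the finite places and is a smaller result than that work. It does not compute the multiplicities $m(\pi_f\otimes\pi)$. When $Sh$ is not proper, the Hodge decomposition used is the one given by harmonic forms, and we do not compare it with Saito's Hodge structure on intersection cohomology.

The paper is organized as follows. Notation is fixed in \S\ref{notation_sec}. In \S\ref{conj_sec} we express $F_\infty$ through an element of $G(\mR)$ and find a good representative for this element. In \S\ref{coh_sec} we compute the trace of $F_\infty$ on $H^i(\pi)$. In \S\ref{comb_sec} we make the corresponding computation in the $L$-group. In \S\ref{factor_sec} we compare the two, deduce the corollaries, and work out the Siegel case.

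\section{Notation}\label{notation_sec}

Let $(G,X)$ be a Shimura datum. We make the usual assumption that the maximal $\mR$-split torus $A_G$ in the center of $G$ is split over $\mQ$. For $x\in X$, the element $x(z)$ acts on vectors of type $(a,b)$ by $z^{-a}\bar z^{-b}$. We put $\mu_x(z)=x_\mC(z,1)$ and $\bar x(z)=x(\bar z)$. Thus $x(z)=\mu_x(z)\mu_{\bar x}(\bar z)$, and $\mu_x+\mu_{\bar x}$ is central.

Fix $h\in X$ and put $\mu=\mu_h$. Let $K_h$ be the centralizer of $h$ in $G(\mR)$. Let $K\supset K_h$ be the group of $g\in G(\mR)$ such that $\Ad g$ commutes with the Cartan involution $\Ad h(i)$, and let $K^\circ$ be its identity component. The $(-1)$-eigenspace of $\Ad h(i)$ on $\fg={\rm Lie}\,G_\mC$ is $\fp=\fp^+\oplus\fp^-$, where $\mu$ has weight $\pm1$ on $\fp^\pm$.

Let $T$ be a maximal $\mR$-torus in the centralizer of $h$. It is maximal in $G_\mR$, and complex conjugation acts on $X_*(T)$ by an involution $c_T$ which is $-1$ on the coroots. Let $W$ be the absolute Weyl group, and let $W_K\subset W$ be the subgroup represented in $K$. It contains the stabilizer of $\mu$. A maximal split torus of a connected reductive group meets every component of the real points, so
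\begin{equation}\label{components}
T(\mR)=A_G(\mR)\,T(\mR)^\circ,\qquad K_h=A_G(\mR)\,K^\circ .
\end{equation}

On each non-compact simple factor of $G^{\rm ad}_\mR$, an element of $K$ either fixes $h$ or replaces it by $\bar h$. It follows that $K_h$ is normal in $K$ and that $K/K_h$ is an elementary abelian $2$-group. This group acts simply transitively on the finite set
$$
\cO=K\cdot h\subset X .
$$
Each $x\in\cO$ factors through $T$, and has the same centralizer and the same Cartan involution as $h$. The cocharacters $\mu_x$, for $x\in\cO$, form the orbit $W_K\mu$.

We write $W_\mR=\mC^\times\sqcup\mC^\times j$, with $j^2=-1$ and $jzj^{-1}=\bar z$. The reciprocity map $W_\mR\to\mR^\times$ sends $z$ to $z\bar z$ and $j$ to $-1$. Its absolute value is denoted by $|\cdot|$.

\section{Complex conjugation}\label{conj_sec}

\subsection{A homomorphism from $\GL_2$}

Let $L\supset T$ be the centralizer of a subtorus of $T$. We write $W_L$ for its Weyl group and put $K_L=K\cap L(\mR)$. The following lemma is a form of Harish-Chandra's construction of strongly orthogonal roots.

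\begin{lemma}\label{GL2}
Let $x\in\cO$, and suppose that $\mu_{\bar x}\in W_L\mu_x$. Then there is a cocharacter $\nu_x:\mG_m\to L$, defined over $\mR$ and conjugate to $\mu_x$ under $L(\mC)$, such that $n_x=\nu_x(-1)$ lies in $K_L$ and carries $x$ to $\bar x$.
\end{lemma}

\begin{proof}
We first show that for $\mu',\mu''\in W_L\mu_x$ there are strongly orthogonal roots $\gamma_1,\dots,\gamma_m$ of $L$ with
\begin{equation}\label{cascade}
\mu'-\mu''=\sum_i\gamma_i^\vee,\qquad \langle\gamma_i,\mu'\rangle=1,\qquad\langle\gamma_i,\mu''\rangle=-1 .
\end{equation}
We use induction on the length of $\mu'-\mu''$ for an invariant inner product. If $\mu'\neq\mu''$, they lie in no common closed chamber. As they are minuscule, some root $\gamma_1$ has $\langle\gamma_1,\mu'\rangle=1$ and $\langle\gamma_1,\mu''\rangle=-1$. Then $\mu'-\gamma_1^\vee=s_{\gamma_1}\mu'$ is closer to $\mu''$, and induction provides $\gamma_2,\dots,\gamma_m$.

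Let $i\geq2$. The character $\gamma_1+\gamma_i$ pairs to $-2$ with $\mu''$, so it is neither a root nor zero. Hence $\langle\gamma_i,\gamma_1^\vee\rangle\geq0$. On the other hand,
$$
1\geq\langle\gamma_i,\mu'\rangle=1+\langle\gamma_i,\gamma_1^\vee\rangle .
$$
So $\langle\gamma_i,\mu'\rangle=1$, and $\gamma_i$ is strongly orthogonal to $\gamma_1$. This proves (\ref{cascade}).

Now take $\mu'=\mu_x$ and $\mu''=\mu_{\bar x}$, and regard $\mC^\times$ as a subgroup of $\GL_2(\mR)$ in the usual way. Each $\gamma_i$ is a non-compact imaginary root. It therefore gives an $\mR$-homomorphism $\SL_2\to L$ whose restriction to the unit circle is $\gamma_i^\vee$. These homomorphisms commute, and by (\ref{cascade}) their product agrees with $x$ on the unit circle. Combining it with the central cocharacter $\mu_x+\mu_{\bar x}$, we obtain an $\mR$-homomorphism $\GL_2\to L$ which extends $x$.

Let $\nu_x(t)$ be the image of $\diag(t,1)$. Then $\nu_x$ is conjugate to $\mu_x$, and $n_x$ carries $x$ to $\bar x$, because both statements hold in $\GL_2$. Finally $\Ad\bar x(i)=\Ad x(i)$, so $n_x\in K$.
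\end{proof}

\subsection{The action of the Weil group}\label{weil_sec}

Suppose that $v$ is real. This means that $\mu_{\bar h}\in W\mu$. By Lemma \ref{GL2} for $L=G$, there is $n\in K$ with $n\cdot h=\bar h$. It is unique modulo $K_h$. Since $K/K_h$ is abelian, $n\cdot x=\bar x$ for all $x\in\cO$.

We use the following theorem. It was conjectured by Langlands \cite{L}, proved by Milne and Shih \cite{MS} for data of abelian type, and proved by Borovoi and Milne in general, cf.\ \cite{M}, II.7.

\begin{thm}\label{conjugation}
If $v$ is real, complex conjugation acts on $Sh(\mC)=G(\mQ)\backslash X\times G(\mA_f)/K_f$ by $[x,g]\mapsto[\bar x,g]$. \qed
\end{thm}

This involution lifts to the local system defined by $\xi$, by $(x,g,e)\mapsto(\bar x,g,e)$. Let $F_\infty$ be the induced $\mC$-linear involution of $\bH^i$. Since the $\ell$-adic sheaves attached to $\xi$ are defined by the tower of Shimura varieties, $F_\infty$ corresponds to the Galois action of complex conjugation.

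For arbitrary $v$, the decomposition (\ref{matsushima}) is due to Matsushima and to Borel and Casselman \cite{BC}, with $H^i(\pi)=H^i(\fg,K_h;\pi\otimes\xi)$. The representations $\pi$ occurring are unitary up to a twist, and we consider only such representations. If $H^\bullet(\pi)\neq0$, the differentials of the complex vanish, so that
\begin{equation}\label{cochains}
H^i(\pi)=\Hom_{K_h}\big({\textstyle\bigwedge^i}\fp,\ \pi\otimes\xi\big).
\end{equation}
The homomorphisms from $\bigwedge^a\fp^+\otimes\bigwedge^b\fp^-$ to $\pi\otimes\xi^{a',b'}$ have Hodge type $(a+a',b+b')$, cf.\ \cite{Z}.

On $X=G(\mR)/K_h$, the map $x\mapsto\bar x$ is right translation by $n$. So for real $v$, Theorem \ref{conjugation} shows that $F_\infty$ respects (\ref{matsushima}), and that it acts on (\ref{cochains}) by the natural action of $n$.

Following \cite{D}, \S5, we let $W_v$ act on classes of type $(a,b)$ by
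\begin{equation}\label{weil}
z\longmapsto z^{-a}\bar z^{-b},\qquad j\longmapsto (\sqrt{-1})^{a+b}F_\infty\quad(\text{if $v$ is real}).
\end{equation}
The $L$- and $\epsilon$-factors of $\bH^i$ at $v$ are those of this representation. In particular, at a real place a class of type $(a,a)$ contributes $\Gamma_\mR(s-a)$ if $F_\infty=(-1)^a$ on it, and $\Gamma_\mR(s-a+1)$ if $F_\infty=-(-1)^a$.

\section{Trace of $F_\infty$ on cohomological representations}\label{coh_sec}

\subsection{Recollections on $A_\fq(\lambda)$}\label{VZ_sec}

Let $\fq=\fl\oplus\fu$ be a parabolic subalgebra of $\fg$ containing ${\rm Lie}\,T_\mC$. Its Levi factor comes from an $\mR$-subgroup $L\supset T$ as in section \ref{conj_sec}. Put
$$
\fp_L=\fp\cap\fl,\qquad R=\dim(\fu\cap\fp).
$$
We assume that the space of $\fu$-invariants $(\xi^\vee)^\fu$ is a line, and denote by $\lambda_\xi$ the algebraic character by which $L$ acts on it.

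We need the following results of Vogan and Zuckerman (\cite{VZ}, \S\S3 and 5). There is an irreducible $(\fg,K^\circ)$-module $\pi^\circ$ attached to $(\fq,\lambda_\xi)$. Every irreducible unitary $(\fg,K^\circ)$-module with non-zero cohomology with coefficients in $\xi$ is of this form. The module $\pi^\circ$ has exactly one $K^\circ$-type in common with $\bigwedge^\bullet\fp\otimes\xi^\vee$, and contains it once. For a positive system compatible with $\fq$, the highest weight vectors of this type in $\bigwedge^\bullet\fp\otimes\xi^\vee$ form the space
\begin{equation}\label{highest}
{\textstyle\bigwedge^R}(\fu\cap\fp)\ \otimes\ \big({\textstyle\bigwedge^\bullet}\fp_L\big)^{K_L^\circ}\ \otimes\ (\xi^\vee)^\fu .
\end{equation}

The disconnectedness of $G(\mR)$ is essential for us. Let $\varepsilon$ be a character of the elementary abelian $2$-group $\pi_0(L(\mR))=K^\circ K_L/K^\circ$, and put $\lambda=\lambda_\xi\varepsilon$. The cohomologically induced $(\fg,K)$-module $A_\fq(\lambda)$ is irreducible, and has the following description (\cite{KV}, Chs.~V, VIII, IX). One extends $\pi^\circ$ to a $(\fg,K^\circ K_L)$-module in such a way that $K_L$ acts on the highest weight line of the above $K^\circ$-type by $\lambda\otimes\bigwedge^R(\fu\cap\fp)$, and one induces the result to $K$.

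The module induced from $\pi^\circ$ itself is the sum of the $A_\fq(\lambda_\xi\varepsilon)$ over all $\varepsilon$. By Frobenius reciprocity, every $\pi$ with $H^\bullet(\pi)\neq0$ is therefore some $A_\fq(\lambda)$.

\subsection{The Hodge decomposition}

Let $\pi=A_\fq(\lambda)$, and put $M^i=\Hom_{K^\circ}(\bigwedge^i\fp,\pi^\circ\otimes\xi)$. Restriction to (\ref{highest}) gives a $K_L$-equivariant isomorphism
\begin{equation}\label{M}
M^{R+\bullet}\ \cong\ \big({\textstyle\bigwedge^\bullet}\fp_L^\vee\big)^{K_L^\circ}\otimes\varepsilon .
\end{equation}
By (\ref{components}), $H^\bullet(\pi)\neq0$ if and only if $\varepsilon$ is trivial on $A_G(\mR)$. We assume this from now on. Then $K_h$ acts trivially on $M^\bullet$, and
\begin{equation}\label{sum}
H^\bullet(\pi)=\bigoplus_{k\in K/K^\circ K_L}kM^\bullet=\bigoplus_{x\in K_L\backslash\cO}H^\bullet_x ,
\end{equation}
where $H_x^\bullet=kM^\bullet$ for $x=k^{-1}\cdot h$. The Hodge decomposition of $H^\bullet_x$ is the one that $x$ defines on $M^\bullet$.

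Let $R_x^\pm$ be the number of roots $\gamma$ in $\fu$ with $\langle\gamma,\mu_x\rangle=\pm1$. Put $d_L=\frac12\dim\fp_L$, and let $2\rho_\fu$ be the sum of the roots in $\fu$. Then
\begin{equation}\label{numerics}
R_x^++R_x^-=R=d-d_L,\qquad R_x^+-R_x^-=\langle2\rho_\fu,\mu_x\rangle .
\end{equation}

The algebra of invariants in (\ref{M}) is the cohomology of the flag variety $\check X_x$ of $L_\mC$ attached to $\mu_x$. It has a basis of Schubert classes, which are of types $(k,k)$. To index them, fix a Borel subgroup $B\supset T_\mC$ whose Lie algebra lies in $\fq$. Let $\rho_L$ be the half-sum of the positive roots of $L$, and put
$$
\Omega_{x,k}=\{\nu\in-W_L\mu_x\mid\langle2\rho_L,\nu\rangle=d_L-2k\},\qquad 0\leq k\leq d_L .
$$
The Schubert classes of codimension $k$ are in bijection with $\Omega_{x,k}$. The line in $\xi$ dual to $(\xi^\vee)^\fu$ has character $\lambda_\xi^{-1}$. Reading off the types from (\ref{highest}), we obtain the following statement, cf.\ \cite{VZ}, \S6.

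\begin{lemma}\label{hodge}
The space $H^i_x$ vanishes unless $i=R+2k$ with $0\leq k\leq d_L$. In that case it has dimension $|\Omega_{x,k}|$, and is of the single Hodge type
$$
\big(R_x^++k+\langle\lambda_\xi,\mu_x\rangle,\ \ R_x^-+k+\langle\lambda_\xi,\mu_{\bar x}\rangle\big).\qed
$$
\end{lemma}

\subsection{The trace of $F_\infty$}

Let $v$ be real. We say that $\fq$ is {\em of real type} if $n\in K^\circ K_L$. For any one $x\in\cO$, this is equivalent to $\mu_{\bar x}\in W_L\mu_x$. Indeed, one implication is clear, and the other is Lemma \ref{GL2}.

Let $w_L$ be the longest element of $W_L$, and put $\theta_L=w_Lc_T$. This is the involution by which complex conjugation acts on the based root datum of $L$. If $\fq$ is of real type, $\theta_L$ preserves each $\Omega_{x,k}$. We denote by $c_{x,k}$ the number of its fixed points there.

\begin{prop}\label{trace}
{\rm (i)} If $\fq$ is not of real type, then $F_\infty$ permutes the summands in {\rm(\ref{sum})} and fixes none of them.

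\smallskip
\noindent{\rm (ii)} If $\fq$ is of real type, then $F_\infty$ preserves each summand, and
$$
\Tr(F_\infty,H_x^{R+2k})=\varepsilon(n_x)\,(-1)^k\,c_{x,k}.
$$
Consequently, for the action {\rm(\ref{weil})},
$$
\Tr(j,H_x^{R+2k})=(-1)^{R_x^+}\,\lambda(n_x)\,c_{x,k}.
$$
\end{prop}

\begin{proof}
The involution $F_\infty$ is the action of $n$, and $K/K^\circ K_L$ is an abelian group. This gives (i).

In case (ii), the element $n_x$ of Lemma \ref{GL2} is congruent modulo $K_h$ to every $K$-conjugate of $n$. So the action of $F_\infty$ on $H^\bullet_x$ is equivalent to that of $n_x$ on $M^\bullet$. By (\ref{M}), we must show that $n_x$ has trace $(-1)^kc_{x,k}$ on $H^{2k}(\check X_x)$.

For this we may replace $L$ by its adjoint group, so that $\mu_{\bar x}=-\mu_x$ and $c_T=-1$. We may also choose the positive roots of $L$ so that $\mu_x$ is dominant, as $c_{x,k}$ does not depend on this choice. Then $w_L\mu_x=\mu_{\bar x}$. Hence, after multiplication by an element of $K_L^\circ$, the element $n_x$ normalizes $T$ and represents $w_L=-\theta_L$.

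By Borel's theorem, Chern--Weil theory presents $H^{2k}(\check X_x)$ as a quotient of the space of polynomials of degree $k$ on ${\rm Lie}\,T_\mC$ which are invariant under the stabilizer of $\mu_x$ in $W_L$. This presentation is equivariant for $n_x$. The automorphism $-1$ acts on it by $(-1)^k$. The diagram automorphism $\theta_L$ permutes the Schubert classes in the same way as it permutes $\Omega_{x,k}$. This proves the first formula.

For the second formula we return to $L$ itself. Since $\mu_{\bar x}\in W_L\mu_x$, Lemma \ref{hodge} shows that $H_x^{R+2k}$ has type $(a,a)$, with $a=R_x^++k+\langle\lambda_\xi,\mu_x\rangle$. So $j$ acts on it by $(-1)^aF_\infty$. It remains to note that
$$
\lambda_\xi(n_x)=\lambda_\xi(\nu_x(-1))=(-1)^{\langle\lambda_\xi,\mu_x\rangle},
$$
because $\nu_x$ and $\mu_x$ are conjugate in $L$.
\end{proof}

\section{Combinatorics related to the parameter}\label{comb_sec}

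\subsection{The Adams--Johnson parameter}\label{AJ_sec}

Fix a pinning $(\widehat B,\widehat T,\{e_\alpha\})$ of $\widehat G$, and let $\theta$ be the pinned automorphism by which $j$ acts. We use $B$ to identify $X^*(\widehat T)$ with $X_*(T)$. The root vectors $e_\alpha$ are indexed by the simple roots $\alpha$ of $G$, and $f_\alpha$ denotes the opposite root vector in the corresponding $\mathfrak{sl}_2$-triple. The group $\widehat L$ is a standard Levi subgroup of $\widehat G$.

For $w\in W$, let $\dot w\in\widehat G$ be the Tits representative. It is the product, along any reduced expression, of the elements $\dot s_\alpha=\exp(e_\alpha)\exp(-f_\alpha)\exp(e_\alpha)$.

Let $w_G$ be the longest element of $W$, and put $u=w_Lw_G$. Then $\theta=w_Gc_T$ and $\theta_L=u\theta$ on $X_*(T)$. The positive roots $\gamma$ with $u^{-1}\gamma<0$ are exactly the roots in $\fu$. The inclusion of $\widehat L$ extends to an embedding $\iota:{}^LL\to{}^LG$ by
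\begin{equation}\label{iota}
\iota(z)=(2\rho_\fu)\big(z/(z\bar z)^{1/2}\big)\rtimes z,\qquad \iota(j)=\dot u\rtimes j .
\end{equation}
This is the embedding of \cite{A}, \S5, normalized by Tits representatives as in \cite{T}.

Next recall Langlands' homomorphism $H^1(W_\mR,Z(\widehat L))\to\Hom(L(\mR),\mC^\times)$, cf.\ \cite{B}, 10.2. It is surjective. To see this, pass to a $z$-extension $\widetilde L$ of $L$. The derived group of $\widetilde L$ has a connected group of real points, on which every character is trivial. So a character of $L(\mR)$ comes from a character of the real points of the torus $\widetilde L/\widetilde L_{\rm der}$. The parameter of the latter comes from $Z(\widehat L)$, because the character is trivial on the kernel of $\widetilde L(\mR)\to L(\mR)$.

Choose a cocycle $a:W_\mR\to Z(\widehat L)$ which gives $\lambda$. Langlands' homomorphism is compatible with pull-back to tori. Applying this to $x$, and to $\nu_x$ when $\fq$ is of real type, we get
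\begin{equation}\label{cocycle}
\mu_x(a(z))=\lambda(x(z))=z^{\langle\lambda_\xi,\mu_x\rangle}\,\bar z^{\langle\lambda_\xi,\mu_{\bar x}\rangle},\qquad \mu_x(a(j))=\lambda(n_x)\in\{\pm1\}.
\end{equation}

Let $p_L:\SL_2(\mC)\to\widehat L$ be the principal homomorphism defined by the pinning. Its restriction to the diagonal torus is $2\rho_L$. The parameters attached to $(\fq,\lambda)$ are
$$
\psi(w,g)=a(w)\,p_L(g)\,\iota(w),\qquad \varphi_\psi(w)=\psi\big(w,\diag(|w|^{1/2},|w|^{-1/2})\big).
$$

For $w\in W$, the Levi subgroup $wLw^{-1}$ is an inner form of $L$. The cocycle $a$ therefore defines a character $\lambda_w$ of its real points. The Adams--Johnson packet \cite{AJ} is
$$
\Pi_\psi=\{\pi_w=A_{w\fq}(\lambda_w)\mid w\in W_K\backslash W/W_L\}.
$$
The members of $\Pi_\psi$ have the same central character on $A_G(\mR)$, so all of them have non-zero cohomology if one does.

\subsection{The sign of a Tits representative}

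Let $(r,V)$ be the irreducible representation of $\widehat G$ with extreme weight $-\mu$. It is minuscule, so its weights form the orbit $-W\mu$ and have multiplicity one. We extend $r$ to $\widehat G\rtimes W_v$ by letting $W_v$ act trivially on the highest weight line, as in \cite{K}.

\begin{lemma}\label{basis}
There is a basis of weight vectors $b_\nu$ of $V$ with the following properties.

\smallskip
\noindent{\rm (i)} For $w\in W$ we have $\dot w\,b_\nu=(-1)^{N}b_{w\nu}$, where $N$ is the number of positive roots $\gamma$ of $G$ such that $w^{-1}\gamma<0$ and $\langle\gamma,w\nu\rangle=-1$.

\smallskip
\noindent{\rm (ii)} If $v$ is real, then $(1\rtimes j)\,b_\nu=b_{\theta\nu}$.
\end{lemma}

\begin{proof}
Let $b$ be a non-zero vector of the highest weight $\nu_0$. Put $b_\nu=(-1)^{\ell(y)}\dot y\,b$, where $y$ is the element of minimal length with $y\nu_0=\nu$. The automorphism $\theta$ preserves lengths and Tits representatives, and $1\rtimes j$ fixes $b$. This gives (ii).

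Let $\alpha$ be a simple root. If $\langle\alpha,\nu\rangle=1$, then $s_\alpha y$ is the minimal element for $s_\alpha\nu$, and its length is $\ell(y)+1$. Hence $\dot s_\alpha b_\nu=-b_{s_\alpha\nu}$. Since $\dot s_\alpha^2$ acts on $b_\nu$ by $-1$, we also get $\dot s_\alpha b_{s_\alpha\nu}=b_\nu$. If $\langle\alpha,\nu\rangle=0$, then $e_\alpha$ and $f_\alpha$ kill $b_\nu$, so $\dot s_\alpha b_\nu=b_\nu$. This is (i) for $w=s_\alpha$.

In general, write $w=s_\alpha w'$ with $\ell(w)=\ell(w')+1$. The positive roots made negative by $w^{-1}$ are $\alpha$ and the images under $s_\alpha$ of those made negative by $w'^{-1}$. So (i) follows by induction on the length.
\end{proof}

For $x\in\cO$, let $V_{x,k}$ be the span of the $b_\nu$ with $\nu\in\Omega_{x,k}$.

\begin{prop}\label{sign}
Let $v$ be real. Then $\iota(j)$ carries $V_{x,k}$ to $V_{\bar x,k}$. If $\fq$ is of real type, these two spaces coincide, and
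$$
\Tr(\iota(j),V_{x,k})=(-1)^{R_x^+}c_{x,k}.
$$
\end{prop}

\begin{proof}
By Lemma \ref{basis},
$$
\iota(j)\,b_\nu=\dot u\,b_{\theta\nu}=(-1)^Nb_{\theta_L\nu},
$$
where $N$ is the number of roots $\gamma$ in $\fu$ with $\langle\gamma,\theta_L\nu\rangle=-1$. We have $c_T\mu_x=\mu_{\bar x}$, and $\theta_L$ fixes $\rho_L$. So $\theta_L$ maps $\Omega_{x,k}$ to $\Omega_{\bar x,k}$, which is the first assertion.

Only the weights $\nu\in\Omega_{x,k}$ fixed by $\theta_L$ contribute to the trace. Such a weight is $W_L$-conjugate to $-\mu_x$, and $W_L$ permutes the roots in $\fu$. Hence $N=R_x^+$ for each of them.
\end{proof}

\section{Determination of the local factor}\label{factor_sec}

\subsection{Proof of Theorem \ref{main}}\label{proof_sec}

Distinct $K_L$-orbits in $\cO$ give distinct orbits $W_L\mu_x$. Indeed, suppose that $w\in W_L$ carries $\mu_x$ to $\mu_{x'}$. Then $w\in W_K$, because $W_K$ is transitive on these cocharacters and contains their stabilizers. A representative of $w$ in $K$ lies in $L(\mC)$, hence in $K_L$, and it carries $x$ to $x'$. We may therefore define
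$$
V_\pi^{R+2k}=\bigoplus_{x\in K_L\backslash\cO}V_{x,k}\ \subset V\qquad(0\leq k\leq d_L),
$$
and $V^i_\pi=0$ for all other $i$. These spaces are stable under $\widehat T$. For real $v$ they are stable under $\iota(j)$, by Proposition \ref{sign}. So they are stable under $\varphi_\psi(W_v)$.

Both sides of the asserted isomorphism are semisimple, so it is enough to compare characters. By (\ref{iota}) and (\ref{cocycle}), an element $z\in\mC^\times$ acts on $V_{x,k}\otimes|\cdot|^{-d/2}$ by the scalar
$$
\lambda(x(z))^{-1}\cdot\big(z/(z\bar z)^{1/2}\big)^{-\langle2\rho_\fu,\mu_x\rangle}\cdot(z\bar z)^{d_L/2-k-d/2}.
$$
By (\ref{numerics}), this scalar equals
$$
z^{-R_x^+-k-\langle\lambda_\xi,\mu_x\rangle}\ \bar z^{-R_x^--k-\langle\lambda_\xi,\mu_{\bar x}\rangle}.
$$
By Lemma \ref{hodge}, $z$ acts on $H_x^{R+2k}$ by the same scalar, and the two spaces have the same dimension. This settles the case of a complex place.

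Now let $v$ be real, and consider the elements $zj$. Suppose first that $\fq$ is not of real type. Then $zj$ permutes the summands on both sides without fixing any, by Propositions \ref{trace}(i) and \ref{sign}. So both traces vanish.

Suppose next that $\fq$ is of real type. Then each summand is stable, and $z$ acts on corresponding summands by the same scalar. So we may take $z=1$. The element $a(j)\in Z(\widehat L)$ acts on $V_{x,k}$ by $\mu_x(a(j))^{-1}=\lambda(n_x)$. By Proposition \ref{sign},
$$
\Tr(\varphi_\psi(j),V_{x,k})=(-1)^{R_x^+}\,\lambda(n_x)\,c_{x,k}.
$$
By Proposition \ref{trace}(ii), this is $\Tr(j,H_x^{R+2k})$. The isomorphism is proved.

It remains to sum over the packet. For $\pi_w$ we use the Borel subgroup $wBw^{-1}$ to identify $X^*(\widehat T)$ with $X_*(T)$, and we obtain the same parameter $\psi$. In terms of the original identification, the weights of $\bigoplus_iV^i_{\pi_w}$ form the set $-W_Lw^{-1}W_K\mu$. Since $W_K$ contains the stabilizer of $\mu$, these sets partition $-W\mu$ as $w$ runs through $W_K\backslash W/W_L$. \qed

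\subsection{Proof of the corollaries}

The decomposition (\ref{matsushima}) is equivariant for $W_v$ and for the Hecke algebra. Corollary \ref{zeta} therefore follows from Theorem \ref{main}.

For Corollary \ref{odd}, Proposition \ref{trace}(i) allows us to assume that $\fq$ is of real type. By (\ref{M}), we must show that $n_x$ has trace zero on $(\bigwedge^\bullet\fp_L^\vee)^{K_L^\circ}$. This space is concentrated in even degrees, so the trace is the average of $\det(1-g\mid\fp_L)$ over $g\in n_xK_L^\circ$, taken modulo the center.

Suppose that this determinant is non-zero for some $g$. Then the connected centralizer of $g$ in $L$ is compact modulo $A_G$. So $g$ lies in a maximal $\mR$-torus whose real points are contained in $A_G(\mR)K^\circ=K_h$. But $g$ carries $x$ to $\bar x$, and $\bar x\neq x$ because $d>0$. This is a contradiction, so the trace vanishes.

If the highest weight of $\xi$ is regular, then $L=T$. No $\fq$ is then of real type, and the trace vanishes in each degree by Proposition \ref{trace}(i). \qed

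\subsection{The Siegel case}

Let $G={\rm GSp}_{2g}$ and let $\xi$ be trivial. Then $E=\mQ$ and $d=g(g+1)/2$. The group $K/K_h$ has order $2$, and is detected by the sign of the similitude factor. We have
$$
L(\mR)\cap{\rm Sp}_{2g}(\mR)={\rm U}(p_1,q_1)\times\cdots\times{\rm U}(p_e,q_e)\times{\rm Sp}_{2m}(\mR),
$$
and $\fq$ is of real type if and only if $p_l=q_l$ for all $l$. Assume this. Then (\ref{sum}) has one summand, and
$$
R=d-\sum_lp_l^2-\frac{m(m+1)}2 .
$$
For the factor ${\rm U}(p,p)$, the involution $\theta_L$ transposes the partitions in a $p\times p$ square. For the symplectic factor it is trivial. Proposition \ref{trace} gives
$$
\sum_i\Tr(F_\infty,H^i(\pi))\,t^i=\varepsilon(n_h)\ t^R\ \prod_{l=1}^e\prod_{k=1}^{p_l}\big(1-t^{4k-2}\big)\ \prod_{k=1}^m\big(1+(-1)^kt^{2k}\big).
$$

For example, let $g=2$ and $L(\mR)\cap{\rm Sp}_4(\mR)={\rm U}(1,1)$. This is the case of Saito--Kurokawa type. Here $H^2(\pi)$ is a line of type $(1,1)$, on which $F_\infty=\varepsilon(n_h)$. Its local factor is $\Gamma_\mR(s)$ if $\varepsilon$ is trivial, and $\Gamma_\mR(s-1)$ if $\varepsilon$ is the sign of the similitude factor. The class of a divisor defined over $\mR$ has $F_\infty=-1$, so of these two representations it can meet only the second. On the dual side, this twist is the sign $(-1)^{R_h^+}=-1$ of Proposition \ref{sign}.

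\end{document}
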